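# A Dynamical Phase Transition in the Current Statistics of the Dephased XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions can make the current fluctuations of classical diffusive matter singular. We prove that they also do so in the XXZ chain with bulk dephasing, for which a recent fluctuating hydrodynamics predicts no such transition. We first bound the diffusivity from both sides, at every magnetization $m$, in terms of the bare couplings. At large anisotropy the bounds merge into the exact law $D=D_0\,2m^2/(1+m^2)$, and the mobility is smaller at half filling than away from it. We then study the tilted Lindblad generator of the chain between half-filled reservoirs. At all couplings, the scaled cumulant generating function of the current is exactly Gaussian on an interval around the origin. When the anisotropy is at least twice the hopping and twelve times the dephasing rate, it exceeds this Gaussian at large counting field and is therefore not analytic. The proofs use no hydrodynamic hypothesis and no fitted parameter.

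---

Large deviations of the current play the role of a free energy for transport, and their singularities are called dynamical phase transitions (DPTs). For classical diffusive systems, the Macroscopic Fluctuation Theory (MFT) [1] expresses them through the diffusivity $D$ and the mobility $\sigma$, and predicts when they become singular [2]. In particular, Baek, Kafri and Lecomte [3] found that a minimum of the mobility at half filling makes large currents break particle–hole symmetry, even between equal reservoirs. A related transition is studied in Ref. [4].

Noisy quantum chains are expected to obey the same theory. Solvable examples, such as the dephased XX chain [5] and the quantum exclusion process [6], have the current statistics of simple exclusion, which are smooth on the diffusive scale. Interactions make the diffusivity depend on the density $n$. This has been seen numerically [7] and computed perturbatively for a chain with incoherent hopping [8].

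Christopoulos *et al.* [9] recently proposed an MFT for the dephased XXZ chain; see also Ref. [10]. A renormalization argument and a factorization hypothesis led them to

$$D(n)=D_0^{\rm eff}\,[1+2\lambda n(1-n)],\qquad -1<\lambda\le 0,\tag{1}$$

with both constants fitted to simulations. They found that Eq. (1) excludes a DPT, and asked whether other noisy quantum systems can have one. On the other hand, a quasiparticle argument and simulations by De Nardis *et al.* [11] indicate that the half-filled chain conducts very poorly at large anisotropy; see also Ref. [12].

In this Letter, we answer that question within the same model. We replace Eq. (1) by rigorous bounds that become exact at large anisotropy, where Eq. (1) fails for every allowed choice of its constants. We then prove, directly from the Lindblad equation, that the current statistics have a DPT.

***Model and strategy—*** With $X_x,Y_x,Z_x$ the Pauli matrices at site $x$, the Hamiltonian is

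$$H=\sum_{x=1}^{N-1}h_x,\qquad h_x=\varepsilon\,(X_xX_{x+1}+Y_xY_{x+1})+\Delta Z_xZ_{x+1}.\tag{2}$$

The state evolves according to

$$\partial_t\rho=-i[H,\rho]+\eta\sum_x\mathcal D_{Z_x}(\rho)+\gamma\sum_{p=1,N}\big[(1+m)\mathcal D_{\sigma^+_p}+(1-m)\mathcal D_{\sigma^-_p}\big](\rho),\tag{3}$$

where $\mathcal D_L(\rho)=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We assume $\varepsilon\ne0$ and $\eta,\gamma>0$. Both reservoirs have magnetization $m=2n-1\in(-1,1)$, and the stationary state is the diagonal product state $\pi_m$ with that magnetization. The case $m=0$ is the model of Ref. [9] at zero bias.

The particle current is $j_x=\varepsilon(X_xY_{x+1}-Y_xX_{x+1})$. Writing $J=\sum_xj_x$ and $\mathcal L$ for the Heisenberg generator, we define

$$\sigma_N(m)=\frac2N\int_0^\infty\pi_m\big(J\,e^{t\mathcal L}J\big)\,dt,\qquad \sigma=\lim_{N\to\infty}\sigma_N,\qquad D=\frac{\sigma}{2n(1-n)}.\tag{4}$$

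This $D$ is also the coefficient in Fick's law. Indeed, shift the right reservoir by $\delta n$. The product state with a linear chemical potential is stationary under all the dissipators, and $H$ acts on it as a source proportional to $J$. To first order, the current is therefore $-N\sigma_N\,\delta n/[2n(1-n)(N-1)^2]$.

Our strategy is to use trial operators instead of closing a hierarchy of correlations. We apply them first to $\sigma$ and then to the counting statistics.

***Bounds on the diffusivity—*** Let $D_0=2\varepsilon^2/\eta$, the diffusivity at $\Delta=0$.

**Theorem 1.** *The limit $\sigma(m)$ exists, is positive and does not depend on $\gamma$. For $\Delta\neq0$,*

$$\frac{2m^2}{1+m^2+\varepsilon^2/(2\Delta^2)}\;\le\;\frac{D}{D_0}\;\le\;\frac{2m^2+\beta}{1+m^2+\beta},\tag{5}$$

*where $\kappa=\eta/|\Delta|$ and $\beta=(1+\frac23\kappa)\,\varepsilon^2/\Delta^2+2\kappa+4\kappa^2$.*

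The proof is in the End Matter. It rests on a quantum counterpart of the variational formula for non-gradient lattice gases [13,14]. The lower bound adapts the Mazur bound built on the energy current [15]. The upper bound uses an operator bilinear in spin and energy, in the spirit of Ref. [16].

As $\varepsilon/\Delta\to0$ and $\eta/\Delta\to0$, the two bounds meet uniformly in $m$:

$$\frac{D}{D_0}\longrightarrow\frac{2m^2}{1+m^2}.\tag{6}$$

At half filling, Eq. (5) gives $D\le4\varepsilon^2/|\Delta|+O(\Delta^{-2})$ at fixed $\varepsilon$ and $\eta$. This is the upper half of the scaling $D\sim1/|\Delta|$ proposed in Ref. [11].

We denote the lower bound on the mobility by

$$\sigma_-(m)=\frac{\varepsilon^2}{\eta}\,\frac{2m^2(1-m^2)}{1+m^2+\varepsilon^2/(2\Delta^2)}.$$

Since $\sigma(0)\le(\varepsilon^2/\eta)\,\beta/(1+\beta)$, we have $\sigma(0)<\sigma_-(\sqrt{2/5})$ whenever

$$\beta\,(46+25\,\varepsilon^2/\Delta^2)<24.\tag{7}$$

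Condition (7) holds for $|\Delta|\ge\max(2|\varepsilon|,12\eta)$, where $\beta\le11/24$. It also holds for every $|\Delta|\ge1.55\,|\varepsilon|$ if $\eta$ is small enough.

The mobility given by Eq. (1) is always largest at half filling, so Eq. (1) cannot hold under condition (7). The disagreement persists in the strong-coupling limit $\varepsilon/\Delta\to0$ considered in Ref. [9]. Its origin is that the effective exclusion process of that work is not of gradient type: its current contains the term $n_{x-1}n_{x+2}(n_x-n_{x+1})$. For such a process, factorization gives only an upper bound on $D$ [13]. The simulations of Ref. [9], at $|\Delta/\varepsilon|=0.5$, lie outside region (7), and we do not dispute them.

***Current statistics and the transition—*** Now take half-filled reservoirs. Let $Q_t$ be the net number of particles delivered to the right reservoir up to time $t$, and let

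$$\Psi_N(u)=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{uQ_t}.$$

This is the leading eigenvalue of a tilted generator. We write $\Psi_N(u,\nu)$ for the leading eigenvalue after adding the term $-\frac{\nu}{2N^2}\{\sum_xZ_xZ_{x+1},\,\cdot\,\}$, which penalizes locally magnetized histories.

**Theorem 2.** *For the chain (3) with half-filled reservoirs:*

*(a) There is $u_0>0$ such that*
$$\lim_{N\to\infty}N\Psi_N(u)=\tfrac12\sigma(0)u^2\qquad(|u|\le u_0).$$

*(b) For all $u$, $\limsup_N N\Psi_N(u)\le\frac12u^2\sup_m\sigma(m)$. If $\Delta\ne0$, then for each $m\in(0,1)$ there is $C$ such that*
$$\liminf_{N\to\infty}N\Psi_N(u)\ge\tfrac12\sigma_-(m)u^2-C|u|^{7/4}\qquad(|u|\ge4).$$

*(c) There is $C_0$ such that $\limsup_N N\Psi_N(u,\nu)\le\frac12\sigma(0)u^2$ whenever $\nu\ge C_0u^2/2$.*

The proof is in the Supplementary Material. The functions $N\Psi_N$ are convex, even and locally bounded, so they have limit points $\mathcal F$ under locally uniform convergence.

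**Corollary.** *Under condition (7), every limit point $\mathcal F$ equals $\frac12\sigma(0)u^2$ on a maximal interval $[-u_c,u_c]$ with $0<u_c<\infty$. It is not analytic at $\pm u_c$.*

Part (a) gives $u_c>0$, and part (b) with $m^2=2/5$ gives $u_c<\infty$. If $\mathcal F$ were analytic at $u_c$, it would follow the parabola beyond that point.

MFT offers an interpretation, which the proofs do not use. A stationary profile contributes

$$\frac{u^2}{2\int_0^1dx/\sigma}-\int_0^1\frac{(D\,\partial_xn)^2}{2\sigma}\,dx .$$

The flat profile is the only one invariant under $m\to-m$, and it gives the Gaussian. A magnetized profile gains an amount of order $u^2$ in the bulk and pays only for two boundary layers. This is the symmetry breaking of Ref. [3]. Part (c) supports this picture microscopically, since penalizing magnetization removes the whole excess over the Gaussian.

***Conclusion—*** The dephased XXZ chain has a dynamical phase transition in an explicit region of its bare couplings. The cause is a suppression of the mobility at half filling, and the diffusivity is given exactly by Eq. (6) at large anisotropy.

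Several questions remain. We have not proved that $N\Psi_N$ converges for $|u|>u_0$, nor determined the position or order of the transition. Theorem 2 is restricted to unbiased reservoirs. Finally, we expect the transition for all $|\Delta|\ge|\varepsilon|$ at weak noise, because the zero-field Drude weight is expected to vanish there. We have not proved this extension.

# End Matter

## I. Variational formula for the mobility

*Operators.* We expand Hermitian operators in strings of one-site factors. A factor other than the identity is a *letter*, and the letters $X,Y$ are *flips*. The map $\mathcal O_xA=\frac12(A-Z_xAZ_x)$ keeps the strings that flip site $x$, and $\mathcal P$ keeps the diagonal part. Then

$$\mathcal L=\mathcal A-\mathcal S-\mathcal B,\qquad\mathcal A=\sum_x\mathcal A_x,\quad\mathcal A_x=i[h_x,\cdot\,],\qquad\mathcal S=2\eta\sum_x\mathcal O_x,$$

where $-\mathcal B=-\mathcal B_1-\mathcal B_N$ generates the reservoirs.

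An operator is *real* or *imaginary* if its matrix in the $Z$ basis is. Imaginary operators are off-diagonal. The map $\mathcal A$ exchanges the two classes, while $\mathcal S$ and $\mathcal B$ preserve them. We write $A\circ B=\frac12\{A,B\}$ and

$$t_x=X_xX_{x+1}+Y_xY_{x+1},\qquad c_{x,y}=X_xY_y-Y_xX_y,\qquad c_x=c_{x,x+1}.$$

*Norms.* For a diagonal product state $\omega$ with magnetizations $m_x\in(-1,1)$, set $(A,B)=\operatorname{tr}(\omega^{1/2}A\,\omega^{1/2}B)$. With $s=\sqrt{1-m_x^2}$ at site $x$, the strings made of

$$1,\qquad\zeta=(Z-m_x)/s,\qquad X/\sqrt s,\qquad Y/\sqrt s$$

form an orthonormal basis. Real and imaginary operators are orthogonal.

In this basis, $\mathcal S$ is $2\eta$ times the number of flips. If $m_1$ and $m_N$ match the reservoirs, $\mathcal B$ is diagonal too: each end contributes $2\gamma$ for $\zeta$ and $\gamma$ for a flip. We put

$$\|A\|^2=(A,A),\quad\|A\|_{\mathcal S}^2=(A,\mathcal SA),\quad\|A\|_{\mathcal B}^2=(A,\mathcal BA),\quad\|A\|_-^2=(A,\mathcal S^{-1}A).$$

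The last norm is defined for off-diagonal $A$, and satisfies $\|A\|_-^2\le\|A\|^2/(2\eta)$. The operator norm is $\|A\|_\infty\ge\|A\|$.

*One bond.* For $\omega=\pi_m$, each $\mathcal A_x$ is antisymmetric. Direct computation gives

$$\mathcal A_xZ_{x+1}=-\mathcal A_xZ_x=2\varepsilon c_x,\qquad\mathcal A_xc_x=4\varepsilon(Z_x-Z_{x+1}).\tag{8}$$

Let $E_x$ project on the strings with exactly one flip on the bond $(x,x+1)$. It commutes with $\mathcal A_x$. On the kernel of $E_x$, the map $\mathcal A_x$ rotates $\zeta_x-\zeta_{x+1}$ and $c_x/s$ into each other at rate $4\varepsilon$, and annihilates the orthogonal two-site operators.

We use two consequences. First, if $F$ is diagonal and $F^{x,x+1}$ is $F$ with the two sites exchanged, then

$$\mathcal P\mathcal A\mathcal A_xF=8\varepsilon^2(F^{x,x+1}-F).\tag{9}$$

Second, $\sum_xE_x\le\mathcal S/\eta$. Hence, for maps $\mathcal T_x=E_x\mathcal T_xE_x$ of norm at most $\theta$,

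$$\Big|\sum_x(A,\mathcal T_xB)\Big|\le\frac\theta\eta\,\|A\|_{\mathcal S}\|B\|_{\mathcal S}.\tag{10}$$

*Translation sums.* On $\mathbb Z$, with translations $\tau_x$, write $A\equiv B$ if $\sum_x\tau_xA=\sum_x\tau_xB$. For local $A$ of zero mean in $\pi_m$, let $\langle A,B\rangle=\sum_x(A,\tau_xB)$. The corresponding norms per site are $|A|_{\mathcal S}$ and $|A|_-$. By Cauchy–Schwarz, if $A$ contains at most $k$ translates of any one string, then

$$|A|_{\mathcal S}\le\sqrt k\,\|A\|_{\mathcal S},\qquad|A|_-\le\sqrt k\,\|A\|_-.\tag{11}$$

*The corrector.* An eigenvector of $\mathcal L$ with imaginary eigenvalue is annihilated by $\mathcal S+\mathcal B$. It is then diagonal, independent of $Z_1$ and invariant under exchanges, hence constant. So $\Phi=\int_0^\infty e^{t\mathcal L}J\,dt$ exists. Split it as $\Phi=g_N+f$, with $g_N$ real and $f$ imaginary. The equation $\mathcal L\Phi=-J$ gives

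$$J+\mathcal Ag_N=(\mathcal S+\mathcal B)f,\qquad\mathcal Af=(\mathcal S+\mathcal B)g_N,\qquad\tfrac N2\sigma_N=(J,\Phi)=\|\Phi\|_{\mathcal S}^2+\|\Phi\|_{\mathcal B}^2.\tag{12}$$

**Proposition.** *As $N\to\infty$, $\|\Phi\|_{\mathcal B}^2=o(N)$ and*

$$\sigma_N(m)\to\inf_gI_m(g),\qquad I_m(g)=2|j_0+\mathcal Ag|_-^2+2|g|_{\mathcal S}^2.\tag{13}$$

*The infimum runs over real local operators that commute with the total magnetization.*

*Proof.* Let $G$ be the sum of the translates of $g$ supported in $[2,N-1]$. Antisymmetry and Eq. (12) give

$$(J,\Phi)=(J+\mathcal AG,f)+(G,\mathcal Sg_N)\le\big(\|J+\mathcal AG\|_-^2+\|G\|_{\mathcal S}^2\big)^{1/2}\|\Phi\|_{\mathcal S}.$$

Hence $\limsup\sigma_N\le I_m(g)$.

Conversely, regard $g_N$ as a local operator on $\mathbb Z$. By Eq. (12),

$$Nj_0+\mathcal Ag_N\equiv\mathcal Sf+\big[\mathcal Bf+(\mathcal A_0+\mathcal A_N)g_N+j_0\big].$$

The bracket is imaginary. Its norm is at most $C(\|\Phi\|_{\mathcal B}+1)=O(\sqrt N)$, because $\mathcal A_0$ and $\mathcal A_N$ act only on strings with a letter at an end of the chain. Each string in the bracket starts at site $0$ or $1$, or ends at $N$ or $N+1$. So Eq. (11) applies to it with $k=4$, and to $\mathcal Sf$ and $g_N$ with $k=N$. Therefore

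$$I_m(g_N/N)\le\tfrac2N\|\Phi\|_{\mathcal S}^2+O(N^{-1/2}).$$

Together with the first bound and Eq. (12), this proves both claims. ∎

## II. Proof of Theorem 1

We have $\|c_{x,y}\|^2=\|t_x\|^2=2s^2$. Thus $I_m(0)=\varepsilon^2s^2/\eta$ and $D/D_0=\sigma(m)/I_m(0)$.

*Lower bounds.* Let $f$ be local and imaginary, with $\mathcal Af$ equivalent to an off-diagonal operator. For every $g$, we have $\langle f,j_0\rangle=\langle f,j_0+\mathcal Ag\rangle+\langle\mathcal Af,g\rangle$. Cauchy–Schwarz gives

$$\sigma(m)\ge\frac{2\langle f,j_0\rangle^2}{|f|_{\mathcal S}^2+|\mathcal Af|_-^2}.\tag{14}$$

For $f=c_0$ one has $\mathcal Ac_0\equiv-2\Delta(Z_{-1}-Z_2)t_0$. This yields $D/D_0\ge[1+\Delta^2s^2/(2\eta^2)]^{-1}>0$.

Next take the energy current, defined by $i[h_{x-1},h_x]=2\varepsilon q_x$:

$$q_x=\Delta(c_{x-1}Z_{x+1}+Z_{x-1}c_x)-\varepsilon Z_xc_{x-1,x+1}.$$

It is conserved, $\mathcal Aq_0\equiv0$ [15]. Substituting $Z=m+s\zeta$ gives

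$$\langle q_0,j_0\rangle=4\varepsilon\Delta ms^2,\qquad|q_0|_{\mathcal S}^2=8\eta s^2\,[2\Delta^2(1+m^2)+\varepsilon^2].$$

Hence $2\langle q_0,j_0\rangle^2/|q_0|_{\mathcal S}^2=\sigma_-(m)$, which is the lower bound in Eq. (5).

*Upper bound.* Let $\tilde h=h_0-\Delta m^2$ and take

$$g=\sum_{r\ge1}w_r\,(Z_{1+r}-Z_{-r})\,\tilde h,$$

with finitely many nonzero weights. Put $d_r=w_r-w_{r-1}$ with $w_0=0$, so that $\sum_rd_r=0$. We use $\mathcal AZ_x=2\varepsilon(c_{x-1}-c_x)$ and $\mathcal Ah_0=2\varepsilon(q_0-q_1)$. Summation by parts gives

$$\mathcal Ag\equiv2\varepsilon\sum_rd_rO_r,\qquad O_r=(c_r+c_{-r})\circ\tilde h-s(\zeta_r+\zeta_{-r})\circ q_0.$$

For $r=1$, the products are $c_1\circ h_0=\varepsilon c_{0,2}$, $c_{-1}\circ h_0=\varepsilon c_{-1,1}$, $Z_1\circ q_0=\Delta c_{-1}$ and $Z_{-1}\circ q_0=\Delta c_0$. Hence

$$\tfrac12O_1\equiv-\Delta s^2c_0+\Delta ms\,(\zeta_{-1}+\zeta_2)c_0+\varepsilon s\,(s-m\zeta_0)c_{-1,1}.$$

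For $r\ge3$, the terms proportional to $\Delta ms$ cancel after translation, and

$$c_r\tilde h-s\zeta_{-r}q_0\equiv\varepsilon t_0c_r+\varepsilon s\,\zeta_{-r}Z_0c_{-1,1}+\Delta s^2\big(\zeta_0\zeta_1c_r-\zeta_{-r}c_{-1}\zeta_1-\zeta_{-r}\zeta_{-1}c_0\big).$$

The other half of $O_r$ is the mirror image, up to a sign. Up to translations, all these terms are built from distinct strings. They are therefore orthogonal to one another for all $r\ge3$, and to $c_0$ and $O_1$. The first term has four flips and the others have two, so

$$|O_r|_-^2=2s^2(2\varepsilon^2+3\Delta^2s^2)\,|c_0|_-^2.$$

The off-diagonal part of $g$ gives $|g|_{\mathcal S}^2=32\eta^2s^2\sum_rw_r^2\;|j_0|_-^2$.

Now choose $K=\lceil3/(2\kappa)\rceil$, $w_1=a/(4\Delta)$, and $w_{2+i}=w_1(1-i/K)$ for $0\le i\le K$. Then $d_2=0$, $\sum_{r\ge3}d_r^2=w_1^2/K$ and $\sum_rw_r^2\le w_1^2\,[2+(K-1)/3]$. Collecting terms,

$$\frac{I_m(g)}{I_m(0)}\le(1-as^2)^2+a^2s^2\Big[2m^2+\frac{\varepsilon^2}{\Delta^2}+\frac{3+2\varepsilon^2/\Delta^2}{2K}+2\kappa^2\Big(2+\frac{K-1}3\Big)\Big].$$

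The bracket is at most $B=2m^2+\beta$. The choice $a=1/(s^2+B)$ gives $B/(s^2+B)$, which is the upper bound in Eq. (5). ∎

# Supplementary Material

This supplement proves Theorem 2. Section 1 gives two properties of the variational formula. Section 2 proves the upper bounds by a change of gauge. Section 3 proves the lower bounds by taking the logarithm of the leading eigenmatrix. The symbols $O(\cdot)$ and $o(\cdot)$ in $N$ are understood with $u$ and the trial operators fixed.

## 1. Two properties of the variational formula

### 1.1 Dependence on the magnetization

**Lemma 1.** *There is $C_0>0$ such that $\sigma(m)\le\sigma(0)+C_0m^2$.*

*Proof.* In the orthonormal basis, the matrix of $\mathcal S$ does not depend on $m$, and $j_0$ is $s$ times a fixed vector. The matrix of $\mathcal A_x$ depends on $m$ only in the block $E_x$, and it does so smoothly.

For $|m|\le\frac12$, write the matrix of $\mathcal A$ as $\mathcal A^{(0)}+m\mathcal A'+\mathcal A''_m$. Equation (10), taken per site, gives

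$$|\mathcal A'g|_-\le C|g|_{\mathcal S},\qquad|\mathcal A''_mg|_-\le Cm^2|g|_{\mathcal S}.$$

Given a trial operator $g$ at $m=0$, let $g_m$ have the same coefficients, multiplied by $s$, in the basis at $m$. The terms linear in $m$ cancel in the average

$$\tfrac12[I_m(g_m)+I_{-m}(g_{-m})]\le(1+Cm^2)\,I_0(g).$$

Spin flip shows that $\sigma$ is even, so the infimum over $g$ gives the claim. For $|m|>\frac12$, use $\sigma\le\varepsilon^2/\eta$. ∎

### 1.2 One trial operator for all magnetizations

Define the local operators $v=\mathcal O_0\mathcal S^{-1}\sum_x\tau_x(j_0+\mathcal Ag)$ and $\hat g=\mathcal O_0\sum_x\tau_xg$. Both conserve magnetization, so

$$I_m(g)=\pi_m(w_g),\qquad w_g=4\eta\,(v^2+\hat g^2).\tag{S1}$$

Thus $I_m(g)$ is a polynomial in $m$, and it vanishes at $m=\pm1$. We set $\sigma(\pm1)=0$. The next construction follows Ref. [17].

**Lemma 2.** *If $\bar\sigma$ is continuous and $\bar\sigma>\sigma$ on $[-1,1]$, there is a single $g$ with $I_m(g)<\bar\sigma(m)$ for all $m$.*

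*Proof.* By compactness, there are finitely many $g_i$ and a smooth partition of unity $\varphi_i$ with $I_m(g_i)<\bar\sigma(m)$ on the support of $\varphi_i$. By convexity, $I_m(\sum_i\varphi_i(m)g_i)<\bar\sigma(m)$, with a uniform margin.

Take $g=\sum_i\varphi_i(\bar Z)g_i$, where $\bar Z$ is the mean of $Z_y$ over $K<y\le2K$ and $K$ is large. Replacing $\varphi_i(\bar Z)$ by $\varphi_i(m)$ causes two errors.

- The terms $[\varphi_i(\bar Z)-\varphi_i(m)]A$, where $A$ is $\mathcal Ag_i$ or the off-diagonal part of $g_i$, have norm $O(K^{-1/2})$. Their flips lie in a fixed finite set.
- The terms $(\mathcal A\varphi_i(\bar Z))g_i$ have norm $O(1/K)$. Their rightmost flip lies at $K+1$ or $2K+1$.

In both cases Eq. (11) applies with bounded $k$. The error in $I_m$ is therefore $O(K^{-1/2})$, uniformly in $m$. ∎

## 2. Upper bounds on the generating function

### 2.1 Change of gauge

In the Heisenberg picture, the tilted generator is

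$$\mathcal L_u\Xi=i[H,\Xi]+\eta\sum_x(Z_x\Xi Z_x-\Xi)+\gamma\sum_{p=1,N}\big(e^{u_p}\sigma_p^+\Xi\sigma_p^-+e^{-u_p}\sigma_p^-\Xi\sigma_p^+-\Xi\big),$$

with $u_1=0$ and $u_N=u$. In this section we also include the penalty $\nu\ge0$.

The semigroup is completely positive, so its leading eigenvalue $\Psi$ is real and has an eigenmatrix $\Xi\ge0$ [18]. The kernel of $\Xi$ is invariant under $H$ and the jump operators. These generate all matrices, so $\Xi>0$.

Let $\tilde u=u/(N-1)$ and $\Pi=\sum_x\frac{x-1}{N-1}\,\frac{1+Z_x}2$, so that $\mathcal A(u\Pi)=\tilde uJ$. With $M_x=\sum_{y\ge x+2}Z_y$, define

$$G=\tilde u\sum_x\tau_xg+\alpha G_1+\frac1{N^2}\sum_x\tau_xA,\qquad G_1=\frac1{4\varepsilon N^2}\sum_xc_xM_x.$$

The sums run over the translates that fit in the chain. The trial operator $g$, the imaginary local operator $A$ and the number $\alpha\ge0$ are chosen below, independently of $N$.

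Each term of $G$ acts on boundedly many sites, and the terms touching a given site have total norm $O(1/N)$. Hence $\|G\|_\infty=O(1)$, and the $k$-fold commutator of a local operator with $G$ is $O(N^{-k})$.

Write $\Xi=W\Upsilon W^\dagger$ with $W=e^{u\Pi/2}e^{G/2}$, normalized so that $\operatorname{tr}\Upsilon^2=1$. Let $\varrho(\cdot)=\operatorname{tr}(\Upsilon^2\,\cdot)$. The factor $e^{u\Pi/2}$ removes the counting field from the reservoirs. Taking the trace of the transformed eigenvalue equation against $\Upsilon$ gives

$$\Psi=\varrho(\Gamma+\Gamma^\dagger)+\sum_P\gamma_P\big[\operatorname{tr}(\Upsilon P^G\Upsilon P^{G\dagger})-1\big].\tag{S2}$$

Here $P$ runs over the $Z_x$, with $\gamma_P=\eta$, and over $X_1,Y_1,X_N,Y_N$, with $\gamma_P=\gamma/2$. The transformed operators are

$$P^G=e^{-G/2}Pe^{G/2},\qquad\Gamma=W^{-1}\Big(iH-\frac\nu{2N^2}\sum_xZ_xZ_{x+1}\Big)W.$$

### 2.2 Expansion to second order

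The commutators of even order with $iH$ cancel in $\Gamma+\Gamma^\dagger$. Hence, in operator norm,

$$\Gamma+\Gamma^\dagger=\tilde uJ+\mathcal AG-\nu N^{-2}\sum_xZ_xZ_{x+1}+O(N^{-2}).$$

Expand $P^G=P+P_1+P_2+O(N^{-3})$, with $P_1=\frac12[P,G]$ anti-Hermitian and $P_2$ Hermitian. The first order cancels by cyclicity of the trace. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, the bracket in Eq. (S2) is

$$-\tfrac12\|[P,\Upsilon]\|_2^2+\operatorname{tr}(\Upsilon P_1\Upsilon P_1^\dagger)+2\operatorname{tr}(\Upsilon P_2\Upsilon P)+O(N^{-3}).$$

The two traces are $O(N^{-2})$. For $P=Z_x$ we have $P_1^\dagger P_1=2P\circ P_2=(\mathcal O_xG)^2$. Apply Cauchy–Schwarz to the first trace, and commute $P$ through $\Upsilon$ in the second. The bracket is then at most

$$-2\|\mathcal O_x\Upsilon\|_2^2+2\varrho\big((\mathcal O_xG)^2\big)+O(N^{-2})\|\mathcal O_x\Upsilon\|_2+O(N^{-3}).\tag{S3}$$

The off-diagonal part of $\tilde uJ+\mathcal AG$ equals $2\eta\sum_xv_x$, where

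$$v_x=\mathcal O_x\mathcal S^{-1}(1-\mathcal P)(\tilde uJ+\mathcal AG),\qquad\|v_x\|_\infty=O(1/N).$$

Since $v_x$ anticommutes with $Z_x$,

$$\varrho(v_x)=2\operatorname{Re}\operatorname{tr}\big[(\mathcal O_x\Upsilon)\,v_x\Upsilon\big]\le2\|\mathcal O_x\Upsilon\|_2\;\varrho(v_x^2)^{1/2}.\tag{S4}$$

For the diagonal part, $\mathcal P\mathcal Ag=0$ because $g$ is real. By Eq. (8), the contribution of $G_1$ telescopes:

$$\mathcal P\mathcal AG_1=N^{-2}\sum_{y\ge3}(Z_1-Z_{y-1})Z_y.\tag{S5}$$

These estimates first give $\Psi\le-c\sum_P\|[P,\Upsilon]\|_2^2+O(1/N)$ for some $c>0$. We may assume $\Psi\ge0$, since otherwise there is nothing to prove. Then $\sum_P\|[P,\Upsilon]\|_2^2=O(1/N)$, which has two consequences.

- We have $\|\Upsilon-\mathcal P\Upsilon\|_2=O(N^{-1/2})$. Hence $\varrho(B)=\varrho(\mathcal PB)+O(N^{-1/2})\|B\|_\infty$ for every $B$.
- The term containing $Z_1$ in Eq. (S5) anticommutes with $X_1$, so its expectation is $o(1/N)$.

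Completing the square between Eqs. (S3) and (S4), we obtain

$$N\Psi\le2\eta N\sum_x\varrho\big(\mathcal P[v_x^2+(\mathcal O_xG)^2]\big)+\frac1N\sum_x\varrho\big(\tau_x[\mathcal P\mathcal AA-(\alpha+\nu)Z_0Z_1]\big)+o(1).\tag{S6}$$

### 2.3 Averaging over blocks

Consider the first sum in Eq. (S6). The operator $A$ contributes $O(N^{-2})$ to $v_x$ and to $\mathcal O_xG$, which is negligible.

In $v_x$, the part coming from $J$ and $g$ is imaginary and the part from $G_1$ is real. In $\mathcal O_xG$ the roles are reversed. All cross terms are therefore imaginary, and $\mathcal P$ removes them.

By Eq. (S1), the terms from $J$ and $g$ give $\frac{u^2}{2N}\sum_x\varrho(\tau_x\mathcal Pw_g)+o(1)$.

For the terms from $G_1$, note that $\mathcal AM_x=2j_{x+1}$ is local. So the contributions of $G_1$ to $v_x$ and $\mathcal O_xG$ equal $\alpha N^{-2}M_x$ times a bounded local operator, up to $O(N^{-2})$. They give at most

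$$C_1\alpha^2\,\frac1N\sum_x\varrho\big((M_x/N)^2\big)+o(1),$$

where $C_1>0$ depends only on $\varepsilon,\Delta,\eta$.

Now put $w=\frac{u^2}2\mathcal Pw_g-(\alpha+\nu)Z_0Z_1$. Take a block of $\ell$ sites containing its support, with mean magnetization $\bar Z$. Let $\bar w$ be the average of $w$ over the permutations of the block.

The difference $\bar w-w$ is orthogonal to all symmetric functions, so it is a sum of terms $F^{x,x+1}-F$. By Eq. (9), we can choose $A$ with $\mathcal P\mathcal AA=\bar w-w$. This replaces $w$ by $\bar w$ in Eq. (S6).

Comparing sampling with and without replacement gives $\bar w=\pi_{\bar Z}(w)+O(1/\ell)$. Jensen's inequality gives $(M_x/N)^2\le N^{-1}\sum_y\tau_y\bar Z^2+O(\ell/N)$. Sending $N\to\infty$ and then $\ell\to\infty$, we conclude that

$$\limsup_{N\to\infty}N\Psi\le\max_{|m|\le1}\Big[\frac{u^2}2I_m(g)-(\alpha+\nu-C_1\alpha^2)\,m^2\Big].\tag{S7}$$

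Take $\alpha=\nu=0$ and a constant $\bar\sigma$ in Lemma 2. This gives the upper bound in Theorem 2(b).

Next take $\alpha=1/(2C_1)$. By Lemma 1, we may use $\bar\sigma=\sigma(0)+C_0m^2+\theta$ with any $\theta>0$. This gives $\limsup N\Psi\le\frac12\sigma(0)u^2$ whenever $C_0u^2/2\le\nu+1/(4C_1)$. Part (c) follows, and so does the upper bound in part (a), with $u_0^2=1/(2C_0C_1)$.

## 3. Lower bounds on the generating function

From now on $\nu=0$. The argument is a noncommutative version of the Donsker–Varadhan bound [19].

### 3.1 The logarithm of the eigenmatrix

We use two published results on matrices.

*Lieb's triple-matrix inequality* [20]. Let $\mathsf D$ be the derivative of the logarithm at $\Xi$, that is, $\mathsf DA=\int_0^\infty(\Xi+z)^{-1}A(\Xi+z)^{-1}dz$. For positive definite $\omega,\Xi,\Xi'$,

$$\operatorname{tr}e^{\log\omega-\log\Xi+\log\Xi'}\le\operatorname{tr}(\omega\,\mathsf D\Xi').$$

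*Stahl's theorem* [21]. For Hermitian $A$ and $B$, we have $\operatorname{tr}e^{A+tB}=\int e^{ty}\mu(dy)$ for a positive measure $\mu$ of compact support.

Suppose that a Pauli matrix commutes with a faithful state $\omega$ and anticommutes with a Hermitian operator $a$. Then $\operatorname{tr}e^{\log\omega+ta}$ is even in $t$. By Stahl's theorem and $\cosh y\ge1+y^2/2$,

$$\operatorname{tr}e^{\log\omega+a}\ge1+\tfrac12\int_0^1\operatorname{tr}(\omega^\theta a\,\omega^{1-\theta}a)\,d\theta\ge1+\tfrac12\|a\|^2.\tag{S8}$$

The last step holds because the logarithmic mean is at least the geometric mean.

**Lemma 3.** *Write $\log\Xi=u\Pi+V$. There is an operator $R\ge0$ such that*

$$\Psi\,\mathbb 1=\mathcal LV+\tilde uJ+R.\tag{S9}$$

*For every diagonal product state $\omega$ with $m_1=m_N=0$,*

$$E:=\omega(R)\ge\|V\|_{\mathcal S}^2+\tfrac16\|V\|_{\mathcal B}^2.\tag{S10}$$

*Proof.* Apply $\mathsf D$ to $\mathcal L_u\Xi=\Psi\Xi$. We have $\mathsf D\Xi=\mathbb 1$ and $\mathsf D\,i[H,\Xi]=\mathcal A\log\Xi$.

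Each dissipator is a rate times $\Xi'-\Xi$, with $\Xi'>0$. By operator concavity of the logarithm,

$$\mathsf D(\Xi'-\Xi)\ge\log\Xi'-\log\Xi.$$

For dephasing at $x$, the right side equals $a=-2\mathcal O_xV$.

For reservoir $p$, the matrix $\Xi'$ is block diagonal at site $p$, and its blocks are $e^{\pm u_p}$ times compressions of $\Xi$. The logarithm of a compression is at least the compression of the logarithm. Hence

$$\log\Xi'-\log\Xi\ge-\gamma^{-1}\mathcal B_p\log\Xi+u_pZ_p=-\gamma^{-1}\mathcal B_pV=:a.$$

In both cases $r=\mathsf D(\Xi'-\Xi)-a\ge0$. Let $R$ be the sum of these operators $r$, weighted by their rates. This gives Eq. (S9).

In both cases also $\omega(a)=0$. Lieb's inequality and monotonicity of the trace exponential then give

$$\omega(r)\ge\operatorname{tr}e^{\log\omega+a}-1.$$

For dephasing, Eq. (S8) yields $\omega(r)\ge2\|\mathcal O_xV\|^2$.

For a reservoir, split $a$ into three parts according to its letter $P$ at site $p$. Each part equals $\frac12(a+PaP)$. By convexity of the trace exponential, we may replace $a$ by any one part, and Eq. (S8) applies to that part. Thus $\omega(r)\ge\frac16\|a\|^2$. Finally, $\gamma\|a\|^2\ge(V,\mathcal B_pV)$. Summing over all dissipators proves Eq. (S10). ∎

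### 3.2 Test operators

The adjoint of $\mathcal A$ in the inner product of $\omega$ is

$$\mathcal A^*T=-\omega^{-1/2}\mathcal A(\omega^{1/2}T\omega^{1/2})\,\omega^{-1/2}.$$

It also exchanges real and imaginary operators. Pairing Eq. (S9) with a Hermitian $T$ gives

$$\Psi\,(T,\mathbb 1)=(\mathcal A^*T,V)-\big((\mathcal S+\mathcal B)T,V\big)+\tilde u\,(T,J)+(T,R).\tag{S11}$$

**Lemma 4.** *Suppose that $\Psi$ and $E$ are $O(1/N)$. Let $T$ be imaginary, with $\|T^2\|$, $\|T^2\|_{\mathcal S}$ and $\|\mathcal A^*T^2\|$ all $O(N)$. Then $(T,R)=o(1)$.*

*Proof.* Apply Eq. (S11) to the real operator $T^2$. We have $(T^2,J)=0$, and $\mathcal A^*T^2$ is off-diagonal. So Eq. (S10) gives $(T^2,R)=O(\sqrt N)$.

The functional $(\,\cdot\,,R)$ is positive. Hence $(T,R)^2\le E\,(T^2,R)=O(N^{-1/2})$. ∎

### 3.3 The flat profile

Take $\omega=\pi_0$. Equation (S11) with $T=\mathbb 1$ gives $\Psi=E\ge0$, and this is $O(1/N)$ by Section 2.

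We test with the imaginary part $f$ of the corrector, truncated in degree as in Ref. [22]. Give each letter $Z$ degree $1$ and each flip degree $\frac12$. Let $\mathcal N$ be the total degree, and set

$$\vartheta=\max(1-\mathcal N/k,\,0),\qquad T=\vartheta f,$$

with $k$ fixed and large.

The map $\vartheta$ commutes with $\mathcal S$ and $\mathcal B$. Each $\mathcal A_x$ preserves the degree outside the block $E_x$, and changes it by at most one inside that block. By Eq. (10),

$$|([\mathcal A,\vartheta]f,V)|\le(C/k)\,\|\Phi\|_{\mathcal S}\sqrt E.$$

We now check the hypotheses of Lemma 4. The strings of $T$ have at most $2k$ letters, and $\|T\|^2=O(N)$. Label each one-site factor by two bits, and replace the coefficients of $T$ by their moduli. This bounds $\pi_0(T^4)$ by the fourth moment of a polynomial $F$ of degree at most $4k$ in independent signs.

Bonami's lemma [23] states that $\mathbb EF^4\le9^d(\mathbb EF^2)^2$ for degree $d$. It gives $\|T^2\|\le9^{2k}\|T\|^2=O(N)$.

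On strings with at most $4k$ letters, $\mathcal S$ and $\mathcal A^*=-\mathcal A$ are bounded uniformly in $N$. For $\mathcal A$, this holds because $\mathcal A_x$ connects only strings that have a letter on its bond. Lemma 4 therefore applies.

Insert $\mathcal Af=(\mathcal S+\mathcal B)g_N$ into Eq. (S11):

$$\tilde u\,(T,J)=\big((\mathcal S+\mathcal B)\vartheta\Phi,V\big)+([\mathcal A,\vartheta]f,V)+o(1).$$

Since $J$ has degree one, $(T,J)=(1-1/k)N\sigma_N(0)/2$. By the Proposition, $\|\Phi\|_{\mathcal B}=o(\sqrt N)$, and $\|\Phi\|_{\mathcal S}^2\le N\sigma_N(0)/2$. Hence

$$(1-1/k)\,\frac{|u|\,\sigma(0)}2\le(1+C/k)\sqrt{\frac{\sigma(0)}2}\,\sqrt{N\Psi}+o(1).$$

Let $N\to\infty$ and then $k\to\infty$. We obtain $\liminf N\Psi\ge\frac12\sigma(0)u^2$ for every $u$. This completes Theorem 2(a).

### 3.4 A magnetized profile

Fix $m\in(0,1)$ and $|u|\ge4$. Put $\delta=|u|^{-3/2}$ and $L=\lfloor\delta N\rfloor$. Let the magnetization of $\omega$ rise linearly from $m_1=0$ to $m_L=m$, stay constant up to site $N+1-L$, and fall linearly to $m_N=0$. Constants $C$ below do not depend on $u$ or $N$. We write $\bar E=NE$.

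*Step 1: cost of the boundary layers.* The operator $\mathcal A^*\mathbb 1$ is a combination of the $c_x$ in the two layers, with coefficients at most $C/L$. Hence $\|\mathcal A^*\mathbb 1\|^2\le C/L$. Equation (S11) with $T=\mathbb 1$ gives

$$|N\Psi-\bar E|\le C\sqrt{\bar E/\delta}.$$

By Section 2, $N\Psi\le Cu^2$ for large $N$. Therefore

$$\bar E\le Cu^2,\qquad N\Psi\ge\bar E-C|u|^{7/4}.\tag{S12}$$

*Step 2: carrying a source to a reservoir.* Let $b$ be a fixed diagonal function of zero mean, supported in the flat region within a bounded distance of a layer. We claim that

$$|(b,V)|\le C|u|^{1/2}+o(1).\tag{S13}$$

It suffices to treat a product $b=\prod_{x\in\Lambda}\zeta_x$ near the left layer, the right one being symmetric. Let $y=\min\Lambda$ and $F_y=\omega b$. This is a product operator whose factor at $y$ is proportional to $Z$.

Move this factor to the left by setting $F_k=F_{k+1}^{k,k+1}$ for $k=y-1,\dots,1$. Each factor of $\omega$ is shifted by at most one site, and the profile has bounded variation. Hence $\|\omega^{-1}F_k\|_\infty\le C$.

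Define

$$\Theta=\frac1{8\varepsilon^2}\sum_{k<y}\mathcal A_kF_k,\qquad T=\omega^{-1/2}\Theta\,\omega^{-1/2}.$$

By Eq. (9), $\mathcal P\mathcal A\Theta=F_y-F_1$. The operator $T$ is imaginary. Its $k$-th term is bounded and flips exactly the sites $k,k+1$, so different terms are orthogonal. Therefore

$$\|T\|_{\mathcal S}+\|T\|_{\mathcal B}\le C\sqrt L,\qquad|(T,J)|\le CL,\qquad|(T,R)|\le\|T\|_\infty E\le CLE.$$

The off-diagonal part of $\mathcal A^*T$ comes from the terms $\omega^{-1/2}(\mathcal A_x\mathcal A_kF_k)\,\omega^{-1/2}$ with $x\ne k$. For each $k$, they are of three kinds:

- boundedly many, with bond $x$ adjacent to bond $k$ or touching $\Lambda$, have norm at most $C$;
- at most $CL$, with bond $x$ in a layer, have norm at most $C/L$;
- the rest vanish, because $F_k$ has equal factors at $x$ and $x+1$.

Each set of flipped sites arises from boundedly many pairs $(k,x)$. Hence $\|(1-\mathcal P)\mathcal A^*T\|\le C\sqrt L$.

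Finally, every string of $\omega^{-1}F_1$ has the letter $Z$ at site $1$. So $|\operatorname{tr}(F_1V)|\le C\|V\|_{\mathcal B}=o(1)$. Equation (S11) now gives

$$|(b,V)|=|\operatorname{tr}(F_yV)|\le C\big(\sqrt{\delta\bar E}+\delta\bar E+\delta|u|\big)+o(1).$$

With Eq. (S12), this proves Eq. (S13).

*Step 3: testing with the energy current.* Take

$$T=\sum_{x=L+3}^{N-L-2}q_x,$$

which is supported in the flat region and commutes with $\omega$. Since $\mathcal Aq_0\equiv0$, we have $\mathcal Aq_x=b_x-b_{x+1}$, where $b_x$ is supported in $[x-2,x+1]$ and has zero mean in $\pi_m$. So $\mathcal AT$ consists of two local terms, one next to each layer. Moreover,

$$\mathcal A^*T=-\mathcal AT+(\mathcal A^*\mathbb 1)T,\qquad\mathcal A^*T^2=-2\,T\circ\mathcal AT+(\mathcal A^*\mathbb 1)T^2.$$

The $q_x$ are centered and have finite range, so $\|T\|=O(\sqrt N)$ and $\|T^2\|=O(N)$. The strings of $T^2$ have at most four flips. Also $\|T\|_\infty=O(N)$, and $\mathcal A^*\mathbb 1$ is supported away from $T$. Hence Lemma 4 applies, and $(T,R)=o(1)$.

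The off-diagonal part of $\mathcal A^*T$ has norm $O(1)$, so its pairing with $V$ is $o(1)$. The diagonal part is controlled by Eq. (S13). Since $\mathcal BT=0$, Eq. (S11) yields

$$(1-2\delta)\,|u|\,|\langle q_0,j_0\rangle|\le|q_0|_{\mathcal S}\sqrt{\bar E}+C|u|^{1/2}+o(1).$$

Recall that $2\langle q_0,j_0\rangle^2/|q_0|_{\mathcal S}^2=\sigma_-(m)$. Therefore

$$\liminf_{N\to\infty}\bar E\ge\tfrac12\sigma_-(m)u^2-C|u|^{3/2}.$$

Together with Eq. (S12), this proves the lower bound in Theorem 2(b) and completes the proof. ∎
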